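\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{\parindent}
{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\CP}{{\mathbb{C}\mathrm{P}}}
\newcommand{\HP}{{\mathbb{H}\mathrm{P}}}
\newcommand{\CaP}{{\mathbb{O}\mathrm{P}^2}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\title{Antipodal paths and the free loop space\\ of a projective space}
\author{Claude}
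\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"okstedt and Ottosen showed that the free loop spaces of $\CP^n$,
$\HP^n$ and $\CaP$ split stably into the constant loops and a sequence
of Thom spaces over the unit tangent bundle, and that one suspension is
enough for $\CP^n$. We give a short proof of these theorems which uses
neither Morse theory nor equivariant homotopy theory. Cutting the space
of all paths into two halves splits off one Thom space. What remains is
a twisted copy of the free loop space, so the step can be repeated.
\end{abstract}

\section{Introduction}

Since the work of Bott and Samelson \cite{BS}, loop spaces of symmetric
spaces have usually been studied through their geodesics. In this way
Ziller \cite{Ziller} found the integral homology of the free loop space
$\Lambda M$ when $M$ has rank one.

B\"okstedt and Ottosen computed the Steenrod operations in the mod two
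cohomology of these spaces \cite{BO1}, and the answer suggested a
splitting of the suspension spectrum. They established it in \cite{BO2}
for $\CP^n$, $\HP^n$ and $\CaP$. Their proof, the only one known to us,
filters $\Lambda M$ by energy, realizes the filtration quotients by
Bott--Samelson cycles, and splits off the top cells of these cycles
equivariantly.

The purpose of this paper is to prove the same three theorems
\cite[Theorems 6.1, 6.2 and 6.5]{BO2} by elementary homotopy theory.
They are stated in section \ref{sec:projective}. Here is the complex
case.

\begin{varthm}[Theorem \ref{th.complex}]
Write $\tau$ for the tangent bundle of $\CP^n$ and
$p:S(\tau)\to\CP^n$ for its sphere bundle. Put
$\xi_m=(m-1)p^*\tau\oplus\epsilon$, with $\epsilon$ the trivial real
line bundle. Then, as spaces,
\[
\Sigma(\Lambda\CP^n)_+\simeq
\Sigma\CP^n_+\vee\bigvee_{m\geq 1}\Sigma\Th(\xi_m).
\]
\end{varthm}

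The idea is to compare loops with paths whose end points are as far
apart as possible. The space of all paths in $M$, with the constant ones
collapsed, is contractible. We cut it into two halves according to the
distance between the end points. Up to homotopy, one half is a disc
bundle over the loops and the other is a disc bundle over the antipodal
paths. Collapsing either half gives both the suspension of that half and
a Thom space coming from the other. If we use this twice, we pass from
loops to antipodal paths and back to loops, and on the way one summand
splits off. The only thing to check for each individual space is one
isomorphism of vector bundles.

The model for this argument is the recursive proof of the James
splitting, which goes back to James and Ganea and is presented by
Devalapurkar and Haine in \cite{DH}. Other related work is discussed at
the end of the paper.

Section \ref{sec:prelim} fixes notation and proves three elementary
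lemmas. Section \ref{sec:paths} contains the main argument. In section
\ref{sec:projective} we check the bundle isomorphism and read off the
splittings. In section \ref{sec:comparison} we compare with earlier
work.

\section{Technical preliminaries}
\label{sec:prelim}

Throughout, $M$ is a compact symmetric space of rank one and of
dimension at least two. Its tangent bundle is $\tau$, with unit sphere
bundle $p:S(\tau)\to M$. We write $m\beta$ for the $m$-fold Whitney sum
of a vector bundle $\beta$, and $\epsilon^r$ for the trivial real bundle
of rank $r$.

\subsection{Thom spaces and wedge sums}

If $X$ is a space over $M$ and $\beta$ is a vector bundle on $M$, let
$X^\beta$ be the Thom space of the pullback of $\beta$ to $X$. Thus
$X^0=X_+$ and $X^{\beta\oplus\epsilon}=\Sigma X^\beta$, and $X^\beta$ is
$(\rank\beta-1)$-connected. A homotopy equivalence over $M$ induces a
homotopy equivalence of Thom spaces. The zero section of $\tau$ embeds
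$M^\beta$ in $M^{\beta\oplus\tau}$, and
\begin{equation}
\label{eq:sphere}
M^{\beta\oplus\tau}/M^\beta\cong\Sigma S(\tau)^\beta ,
\end{equation}
because both sides are the one point compactification of
$\{(b,v)\in\beta\oplus\tau \mid v\neq 0\}$.

All our spaces have the homotopy type of CW complexes, and we only
collapse subspaces whose inclusions are cofibrations. (The path spaces
below are bundles over compact manifolds, possibly with boundary, with
fiber $\Omega M$. So they are metrizable ANRs, as are disc and sphere
bundles over them, and a closed inclusion of ANRs is a cofibration.)

\begin{lemma}
\label{lem:retract}
Let $X$ be simply connected and homotopy equivalent to a suspension. If
$Y\subseteq X$ is a retract, then $X\simeq Y\vee X/Y$.
\end{lemma}

\begin{proof}
Follow the pinch map $X\to X\vee X$ by the retraction on the first
summand and the quotient map on the second. The result is an integral
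homology isomorphism between simply connected spaces.
\end{proof}

\begin{lemma}
\label{lem:iterate}
Let $X_0,X_1,\dots$ and $Y_1,Y_2,\dots$ be simply connected spaces, or
else spectra which are bounded below. Assume that
$X_{m-1}\simeq Y_m\vee X_m$ for all $m\geq 1$, and that the connectivity
of $X_m$ tends to infinity. Then $X_0\simeq\bigvee_{m\geq 1}Y_m$.
\end{lemma}

\begin{proof}
The composites $Y_m\to X_{m-1}\to\dots\to X_0$ define a map
$\bigvee Y_m\to X_0$. On $Y_1\vee\dots\vee Y_k$ it is the inclusion of a
wedge summand with complement $X_k$, and each remaining $Y_m$ is a
homotopy retract of $X_k$. Taking $k$ large, we see that the map is a
homology isomorphism in any given degree.
\end{proof}

\subsection{Antipodal points}

Scale the metric $d$ so that $M$ has diameter one. For a tangent vector
$v$, put $\gamma_v(t)=\exp(tv)$. Define
\[
A_x=\{y\in M\mid d(x,y)=1\},\qquad
N=\{(x,y)\in M\times M\mid d(x,y)=1\}.
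\]
We use two classical facts.
\begin{enumerate}
\item[(a)] The exponential map takes the open unit ball of $T_xM$
diffeomorphically onto $M\setminus A_x$, and $d(x,\exp v)=|v|$ for
$|v|\leq 1$ \cite[VII, \S 10]{Helgason}.
\item[(b)] The isometry group of $M$ acts transitively on $S(\tau)$
\cite[\S 8.12]{Wolf}.
\end{enumerate}
By (a), the formula $q(v)=(\gamma_v(0),\gamma_v(1))$ defines a
surjection $q:S(\tau)\to N$. By (b), $N$ is then an orbit of the compact
isometry group. So $N$ is a closed manifold, and $q$ and the first
projection $N\to M$ are smooth fiber bundles. Let $\nu$ be the vector
bundle on $N$ whose fiber at $(x,y)$ is the orthogonal complement of
$T_yA_x$ in $T_yM$. The following lemma is well known, compare
\cite[Chapter 5]{Besse}.

\begin{lemma}
\label{lem:discs}
The bundle $q:S(\tau)\to N$ is isomorphic to the sphere bundle of $\nu$.
The rule $w\mapsto(x,\exp(w/2))$, for $w\in T_xM$ and for
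$w\in\nu_{(x,y)}$ respectively, defines homeomorphisms
\[
D(\tau)\cong\{(x,z)\mid d(x,z)\leq\tfrac12\},\qquad
D(\nu)\cong\{(x,z)\mid d(x,z)\geq\tfrac12\}.
\]
Both take the sphere bundle onto the set of pairs at distance
$\frac12$.
\end{lemma}

\begin{proof}
For a unit vector $v\in T_xM$, the geodesic $\gamma_v|_{[0,1]}$ is a
shortest path from $x$ to $A_x$, so it meets $A_x$ orthogonally. Hence
$j(v)=-\gamma_v'(1)$ defines a smooth injection $j:S(\tau)\to S(\nu)$
over $N$.

Conversely, let $w\in\nu_{(x,y)}$ be a unit vector. For small $t>0$ the
point $z=\gamma_w(t)$ has distance $t$ from $A_x$. A minimal geodesic
from $x$ to $z$ reaches $A_x$ when it is prolonged to length one, so
$t\leq 1-d(x,z)$. The path which follows $\gamma_w$ from $y$ to $z$, and
then a minimal geodesic to $x$, therefore has length at most $1=d(x,y)$.
So it is an unbroken geodesic, and $\gamma_w(1)=x$. Thus $j$ has the
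smooth inverse $w\mapsto-\gamma_w'(1)$.

By (a), a point $z$ at distance $t\in(0,1)$ from $x$ can be written as
$z=\gamma_v(t)=\gamma_{j(v)}(1-t)$ for exactly one unit vector
$v\in T_xM$. The zero sections of $\tau$ and $\nu$ account for the
distances $0$ and $1$. So both maps are continuous bijections of compact
Hausdorff spaces, and the unit vectors correspond to $t=\frac12$.
\end{proof}

\section{Loops and antipodal paths}
\label{sec:paths}

Let $P$ be the space of continuous paths $\sigma:[0,1]\to M$, regarded
as a space over $M$ by $\sigma\mapsto\sigma(0)$. It contains $M$ as the
constant paths. Put $\delta(\sigma)=d(\sigma(0),\sigma(1))$. Then
\[
\Lambda=\delta^{-1}(0),\qquad F=\delta^{-1}(1)
\]
are the free loop space $\Lambda M$ and the space of \emph{antipodal
paths}. We pull $\nu$ back to $F$ along the end point map $F\to N$,
without changing its name. For a vector bundle $\beta$ on $M$, put
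\[
L(\beta)=\Lambda^\beta/M^\beta .
\]
Note that $L(0)=\Lambda/M$ and $L(\beta\oplus\epsilon)=\Sigma L(\beta)$.

\subsection{The two halves of the path space}

\begin{proposition}
\label{prop:halves}
For every vector bundle $\beta$ on $M$ there are homotopy equivalences
\[
\Sigma L(\beta)\simeq F^{\beta\oplus\nu},\qquad
\Sigma F^\beta\simeq\Lambda^{\beta\oplus\tau}/M^\beta .
\]
\end{proposition}

\begin{proof}
Put $U=\delta^{-1}[0,\frac12]$, $V=\delta^{-1}[\frac12,1]$ and
$W=U\cap V$. For a tangent vector $w$, let $c_w$ be the path
$t\mapsto\exp(tw/2)$ and let $\bar c_w$ be its reverse. Write $D_F$ and
$S_F$ for the disc and sphere bundles of $\nu$ over $F$. By lemma
\ref{lem:discs}, concatenation of paths gives a map
\[
h:(D_F,S_F)\to(V,W);\qquad h(\sigma,w)=\sigma*c_w .
\]
In the other direction, send $\sigma\in V$ to $(\sigma*\bar c_w,w)$,
where $w\in D(\nu)$ corresponds to $(\sigma(0),\sigma(1))$ under the
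same lemma. Each of the two composites appends a path followed by its
reverse. The usual homotopy which removes this detour changes neither
the end points nor $w$. So $h$ is a homotopy equivalence of pairs over
$M$. On the zero section it is the inclusion $F\subseteq V$, up to
reparametrization. Hence
\[
F^\beta\simeq V^\beta,\qquad F^{\beta\oplus\nu}\simeq V^\beta/W^\beta .
\]
The same formulas, with $\Lambda,\tau,U$ in place of $F,\nu,V$, give
homotopy equivalences
\[
\Lambda^\beta\to U^\beta,\qquad
\Lambda^{\beta\oplus\tau}\to U^\beta/W^\beta ,
\]
and both of these are the identity on $M^\beta$.

Shrinking every path to its initial point contracts the space
$C=P^\beta/M^\beta$. So $C/B\simeq\Sigma B$ for any cofibration
$B\subseteq C$. We apply this to $B=U^\beta/M^\beta$ and to $B=V^\beta$,
which is a subspace of $C$ since $V$ contains no constant path. We get
\begin{align*}
\Sigma L(\beta)&\simeq C/(U^\beta/M^\beta)
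 =V^\beta/W^\beta\simeq F^{\beta\oplus\nu},\\
\Sigma F^\beta&\simeq C/V^\beta
 =(U^\beta/W^\beta)/M^\beta\simeq\Lambda^{\beta\oplus\tau}/M^\beta .
\qedhere
\end{align*}
\end{proof}

\subsection{Splitting off the Thom spaces}

To feed the first equivalence into the second, we have to express $\nu$
by bundles on $M$. Assume for the rest of this section that there are a
vector bundle $\alpha$ on $M$ of positive rank and an integer $r\geq 0$
such that
\begin{equation}
\label{eq:condition}
\nu\oplus\epsilon^r\cong\alpha\oplus\epsilon
\quad\text{as vector bundles over } F.
\end{equation}
This will be verified for each of our spaces in section
\ref{sec:projective}.

\begin{theorem}
\label{th.recursion}
For every vector bundle $\beta$ on $M$ there is a homotopy equivalence
of spaces
\[
\Sigma^{r+1}L(\beta)\simeq
\Sigma S(\tau)^{\beta\oplus\alpha}\vee L(\beta\oplus\alpha\oplus\tau).
\]
\end{theorem}

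\begin{proof}
By proposition \ref{prop:halves} and (\ref{eq:condition}),
\[
\Sigma^{r+1}L(\beta)\simeq F^{\beta\oplus\nu\oplus\epsilon^r}
\cong\Sigma F^{\beta\oplus\alpha}
\simeq\Lambda^{\beta\oplus\alpha\oplus\tau}/M^{\beta\oplus\alpha}.
\]
The third space is a simply connected suspension, as $\alpha$ has
positive rank. Evaluation $\Lambda\to M$ retracts the last space onto
its subspace $M^{\beta\oplus\alpha\oplus\tau}/M^{\beta\oplus\alpha}$,
which is $\Sigma S(\tau)^{\beta\oplus\alpha}$ by (\ref{eq:sphere}). The
quotient by this subspace is $L(\beta\oplus\alpha\oplus\tau)$. Now use
lemma \ref{lem:retract}.
\end{proof}

We write $\Sigma^{\infty-k}X$ for the $k$-fold desuspension of the
suspension spectrum of $X$.

\begin{theorem}
\label{th.stable}
There is a homotopy equivalence of spectra
\[
\Sigma^\infty(\Lambda M)_+\simeq\Sigma^\infty M_+\vee
\bigvee_{m\geq 1}\Sigma^{\infty-m(r+1)+1}
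S(\tau)^{(m-1)\tau\oplus m\alpha}.
\]
\end{theorem}

\begin{proof}
Put $X_m=\Sigma^{\infty-m(r+1)}L(m\tau\oplus m\alpha)$, and let $Y_m$ be
the summand with index $m$ in the statement. Since $M$ is a retract of
$\Lambda$, we have
$\Sigma^\infty\Lambda_+\simeq\Sigma^\infty M_+\vee X_0$. Theorem
\ref{th.recursion}, with $\beta=(m-1)(\tau\oplus\alpha)$, gives
$X_{m-1}\simeq Y_m\vee X_m$. The homotopy groups of $X_m$ vanish below
degree
\[
m(\dim M+\rank\alpha-r-1)=m(\dim M+\rank\nu-2)\geq m .
\]
So lemma \ref{lem:iterate} applies.
\end{proof}

\section{The projective spaces}
\label{sec:projective}

We now verify (\ref{eq:condition}). The reason it holds is the same in
all three cases. The evaluation maps $e_0,e_1:F\to M$, given by
$e_t(\sigma)=\sigma(t)$, are homotopic. So they pull any vector bundle
on $M$ back to isomorphic bundles on $F$.

Let first $\KK$ be $\CC$ or $\HH$, let $M$ be the space of lines in the
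right vector space $\KK^{n+1}$, $n\geq 1$, and let $\lambda$ be the
tautological $\KK$-line bundle. The set $A_x$ consists of the lines
orthogonal to $x$. For $y\in A_x$ we have
\[
T_yM=\Hom_\KK(y,y^\perp),\qquad
T_yA_x=\Hom_\KK(y,y^\perp\cap x^\perp),
\]
so $\nu_{(x,y)}=\Hom_\KK(y,x)$. Over $F$ we therefore get
\begin{equation}
\label{eq:end}
\nu=\Hom_\KK(e_1^*\lambda,e_0^*\lambda)\cong e_0^*\End_\KK(\lambda).
\end{equation}

\subsection{The complex case}

\begin{theorem}
\label{th.complex}
For $M=\CP^n$, put $\xi_m=(m-1)p^*\tau\oplus\epsilon$. Then, as spaces,
\[
\Sigma(\Lambda\CP^n)_+\simeq
\Sigma\CP^n_+\vee\bigvee_{m\geq 1}\Sigma\Th(\xi_m).
\]
\end{theorem}

\begin{proof}
Since $\End_\CC(\lambda)\cong\epsilon^2$, formula (\ref{eq:end}) gives
(\ref{eq:condition}) with $r=0$ and $\alpha=\epsilon$. For
$\beta=(m-1)\tau$, theorem \ref{th.recursion} reads
\[
\Sigma L((m-1)\tau)\simeq\Sigma\Th(\xi_m)\vee\Sigma L(m\tau).
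\]
The space $\Lambda$ is connected, so all three terms are simply
connected, and the connectivity of $L(m\tau)$ tends to infinity. By
lemmas \ref{lem:retract} and \ref{lem:iterate},
\[
\Sigma\Lambda\simeq\Sigma M\vee\Sigma L(0)
\simeq\Sigma M\vee\bigvee_{m\geq 1}\Sigma\Th(\xi_m).
\]
Finally, wedge both sides with a circle and use
$\Sigma X_+\simeq\Sigma X\vee S^1$.
\end{proof}

\subsection{The quaternionic case}

\begin{theorem}
\label{th.quaternionic}
For $M=\HP^n$, let $\eta=S^{4n+3}\times_{Sp(1)}\operatorname{Im}\HH$,
where $Sp(1)$ acts on the imaginary quaternions by conjugation. Put
$\xi_m=p^*((m-1)\tau\oplus m\eta)$. Then, as spectra,
\[
\Sigma^\infty(\Lambda\HP^n)_+\simeq\Sigma^\infty\HP^n_+\vee
\bigvee_{m\geq 1}\Sigma^{\infty-m+1}\Th(\xi_m).
\]
\end{theorem}

\begin{proof}
An endomorphism of the line spanned by a unit vector $u$ has the form
$u\mapsto ua$ with $a\in\HH$. Replacing $u$ by $ug$ replaces $a$ by
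$g^{-1}ag$. Hence $\End_\HH(\lambda)\cong\eta\oplus\epsilon$, and
(\ref{eq:end}) gives (\ref{eq:condition}) with $r=0$ and $\alpha=\eta$.
Apply theorem \ref{th.stable}.
\end{proof}

\subsection{The Cayley plane}

We use the standard model, see \cite[\S\S 3.4, 4.2]{Baez} and
\cite[\S 8.12]{Wolf}. Let $J$ be the 27-dimensional algebra of Hermitian
$3\times3$ matrices over $\OO$, with product
$x\circ y=\frac12(xy+yx)$. Then $M=\CaP$ is the 16-dimensional manifold
of idempotents of trace one. The automorphism group $F_4$ of $J$ acts on
$M$ by isometries, and it is transitive on $S(\tau)$.

Let $H\subset K_1\subset F_4$ be the stabilizers of a unit vector $v$
and of the pair $q(v)$. Let $\eta$ be the 7-dimensional vector bundle on
$S(\tau)=F_4/H$ induced by the $H$-representation $T_{[e]}(K_1/H)$. In
other words, $\eta$ is the tangent bundle along the fibers of
$q:F_4/H\to F_4/K_1$. (This is the bundle written $p^*\eta$ in
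\cite[Theorem 6.5]{BO2}. It is defined there by the same representation
of $H$, so its base is $S(\tau)$, as in the final remark of that paper.)

\begin{theorem}
\label{th.cayley}
For $M=\CaP$, put $\xi_m=(m-1)p^*\tau\oplus m\eta$. Then, as spectra,
\[
\Sigma^\infty(\Lambda\CaP)_+\simeq\Sigma^\infty\CaP_+\vee
\bigvee_{m\geq 1}\Sigma^{\infty-m+1}\Th(\xi_m).
\]
\end{theorem}

\begin{proof}
For $x=\operatorname{diag}(1,0,0)$, the points $y\in M$ with
$x\circ y=0$ are
\[
y=\tfrac12(1-x)+
\begin{pmatrix}0&0&0\\0&t&a\\0&\bar a&-t\end{pmatrix},
\qquad t\in\RR,\quad a\in\OO,\quad t^2+|a|^2=\tfrac14 .
\]
They form an 8-sphere which misses $x$ and is invariant under the
stabilizer of $x$. By (a) and transitivity on $S(\tau)$, every orbit of
this stabilizer other than $\{x\}$ and $A_x$ is a 15-sphere. So the
8-sphere is $A_x$.

Translating by $F_4$, we see that every $A_x$ is a sphere with center
$\frac12(1-x)$ in a 9-dimensional affine subspace
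$\frac12(1-x)+\rho_x$ of $J$. The linear subspaces $\rho_x$ form a
homogeneous vector bundle $\rho\subset M\times J$. For $y\in A_x$, the
space $\rho_x$ is the direct sum of $T_yA_x$ and the line spanned by the
radius $y-\frac12(1-x)$. Since $\nu_{(x,y)}\oplus T_yA_x=T_yM$, we get
isomorphisms over $F$
\[
\nu\oplus e_0^*\rho\cong e_1^*\tau\oplus\epsilon
\cong e_0^*\tau\oplus\epsilon .
\]
Adding a complement $\rho^\perp$ of $\rho$ in $M\times J$ gives
(\ref{eq:condition}) with $r=27$ and $\alpha=\tau\oplus\rho^\perp$.

It remains to identify the summands in theorem \ref{th.stable}. Since
$q$ is the sphere bundle of $\nu$, we have
$q^*\nu\cong\eta\oplus\epsilon$. Pulling (\ref{eq:condition}) back along
the map $S(\tau)\to F$, $v\mapsto\gamma_v|_{[0,1]}$, we find
$\eta\oplus\epsilon^{r+1}\cong p^*\alpha\oplus\epsilon$. Therefore
\[
\Sigma^m S(\tau)^{(m-1)\tau\oplus m\alpha}\cong
\Sigma^{m(r+1)}\Th(\xi_m),
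\]
and the summand with index $m$ is $\Sigma^{\infty-m+1}\Th(\xi_m)$.
\end{proof}

\section{Comparison with earlier work}
\label{sec:comparison}

The proof in \cite{BO2} rests on Morse--Bott theory on the Hilbert
manifold of loops, Ziller's non-degeneracy theorem and index formula,
the Bott--Samelson cycles, and a theory of equivariant splittings of top
cells with obstructions in representation rings. Here all of this is
replaced by proposition \ref{prop:halves} and the retraction of
$\Lambda M$ onto $M$. The longer route gives some information beyond the
three theorems: it relates the summands to the energy filtration, and it
yields a conditional splitting criterion in higher rank. We make no
claim about either.

\begin{remark}
Two of our computations have counterparts in \cite{BO2}. The isomorphism
$\nu\oplus\rho\cong\tau\oplus\epsilon$ for the Cayley plane is a
geometric form of the calculation with the 9-dimensional representation
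of $Spin(9)$ in Lemma 6.3 there. Formula (\ref{eq:sphere}) is a case of
Theorem 7.2 there, where it serves to match the Thom spaces with the
cofibers $M^{(k+1)\tau}/M^{k\tau}$ predicted in \cite{BO1}. In our proof
these cofibers, twisted by copies of $\alpha$, are what appears first.
\end{remark}

\begin{remark}
The tools of section \ref{sec:paths} are familiar. Pulling the path
fibration back over the two cones of a suspension gives the recursion
\[
\Sigma\Omega\Sigma X\simeq\Sigma X\vee(X\wedge\Sigma\Omega\Sigma X)
\]
behind the James splitting \cite{DH}, and theorem \ref{th.recursion} is
an analogue of it. Grove and Halperin \cite{GH} study homotopy fibers
associated with a union of two disc bundles. Tubular neighborhoods are
pulled back to loop spaces by Cohen and Jones \cite{CJ}, and the second
equivalence of proposition \ref{prop:halves} is close to the complement
formula of Klein and Williams \cite{KW}, applied to the diagonal. What
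we add is the observation that in rank one the diagonal and the
antipodal pairs can be played against each other, so that the two
equivalences close up to a recursion.
\end{remark}

\begin{remark}
For real projective spaces, Bauer, Crabb and Spreafico \cite{BCS} obtain
an equivariant stable splitting by fiberwise methods. Blakey
\cite{Blakey} splits the Floer homotopy types of the cotangent bundles
of spheres and real projective spaces, and asks whether his method
extends to $\CP^n$ and $\HP^n$. Our argument also covers the spheres
$S^n$, $n\geq 2$. There $A_x$ is a point and $\nu=e_1^*\tau$, so theorem
\ref{th.stable} applies with $r=1$ and $\alpha=\tau$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baez} J. C. Baez, \emph{The octonions},
Bull. Amer. Math. Soc. 39 (2002), 145--205.

\bibitem{BCS} S. Bauer, M. Crabb and M. Spreafico,
\emph{The space of free loops on a real projective space},
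Contemp. Math. 279 (2001), 33--38.

\bibitem{Besse} A. L. Besse,
\emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{Blakey} K. Blakey, \emph{Ample divisor complements, Floer
spectra, and relative Gromov--Witten theory}, arXiv:2601.08506.

\bibitem{BO1} M. B\"okstedt and I. Ottosen, \emph{A splitting result for
the free loop space of spheres and projective spaces},
Quart. J. Math. 56 (2005); arXiv:math/0411594.

\bibitem{BO2} M. B\"okstedt and I. Ottosen, \emph{The suspended free
loop space of a symmetric space}, arXiv:math/0511086, version dated
August 1, 2018.

\bibitem{BS} R. Bott and H. Samelson, \emph{Applications of the theory
of Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

\bibitem{CJ} R. L. Cohen and J. D. S. Jones, \emph{A homotopy theoretic
realization of string topology}, Math. Ann. 324 (2002), 773--798.

\bibitem{DH} S. Devalapurkar and P. Haine, \emph{On the James and
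Hilton--Milnor splittings, \& the metastable EHP sequence},
Doc. Math. 26 (2021); arXiv:1912.04130.

\bibitem{GH} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group
actions and the double mapping cylinder},
J. Differential Geom. 26 (1987), 429--459.

\bibitem{Helgason} S. Helgason, \emph{Differential geometry, Lie groups,
and symmetric spaces}, Academic Press, 1978.

\bibitem{KW} J. R. Klein and E. B. Williams, \emph{Homotopical
intersection theory, I}, Geom. Topol. 11 (2007), 939--977.

\bibitem{Wolf} J. A. Wolf, \emph{Spaces of constant curvature},
McGraw-Hill, 1967.

\bibitem{Ziller} W. Ziller, \emph{The free loop space of globally
symmetric spaces}, Invent. Math. 41 (1977), 1--22.

\end{thebibliography}

\end{document}
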